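\documentclass[11pt,a4paper]{article}

\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\uh}[1]{\!\upharpoonright_{#1}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Weyl sums and polynomial time randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almarza and Figueira proved that the sequence $(x\beta^n)_{n\in\NN}$ is uniformly distributed modulo one whenever $x\in[0,1]$ is polynomial time random and $\beta$ is a Pisot number. We give a short elementary proof. Up to a bounded error, the Weyl sums of this sequence form a martingale with bounded increments on the binary digits of $x$, and the theorem follows from a law of large numbers. The proof applies to every polynomial time computable real $\beta>1$. In particular it covers rational $\beta$, which answers a question of Figueira and Nies.
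\end{abstract}

\section{Introduction}

A real number $x$ is \emph{normal} in an integer base $b\geq2$ if all blocks of the same length occur with the same limiting frequency in its base $b$ expansion. This happens exactly when $(xb^n)_{n\in\NN}$ is uniformly distributed (u.d.) modulo one, a condition which still makes sense when $b$ is replaced by a real $\beta>1$. For each such $\beta$ it holds for almost every $x$, and one may ask how much randomness guarantees it.

A real is \emph{polynomial time random} if no polynomial time betting strategy earns unbounded capital on its binary digits. Schnorr~\cite{Schnorr} showed that such a real is normal in base $2$. Figueira and Nies~\cite{FN} showed that the randomness notion does not depend on the integer base, and hence implies normality in all of them. They raised the following question, which is also recorded as a conjecture in \cite[\S5]{Blog}.

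\begin{question}\label{q:rational}
Is $(x\beta^n)_{n\in\NN}$ u.d.\ modulo one for every polynomial time random $x$ and every rational $\beta>1$?
\end{question}

For Schnorr random reals the answer is affirmative, by effective versions of the metric theorems of Weyl and Koksma~\cite{Avigad,Blog,BG}. These results do not apply here, because some polynomial time random reals are computable. The closest earlier work is that of Almarza and Figueira~\cite{AF}. It deals with \emph{Pisot numbers}, the real algebraic integers greater than $1$ whose other conjugates have modulus less than $1$.

\begin{theorem}[Almarza and Figueira]\label{thm:AF}
Let $x\in[0,1]$ be polynomial time random and let $\beta$ be Pisot. Then $(x\beta^n)_{n\in\NN}$ is u.d.\ modulo one.
\end{theorem}

Their proof, the only one we are aware of, bets on the digits of $x$ in base $\beta$. It extends the Schnorr--Stimm theorem on finite automata to Markov measures, and one direction of it to sofic shifts. It then converts the resulting strategy to base $2$, using the savings property and estimates for the Parry measure. A theorem of Bertrand-Mathis~\cite{BM86} leads from digit frequencies to uniform distribution.

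We bet directly on the binary digits and need none of these steps. In particular, the theorem on automata, which is a result of independent interest in~\cite{AF}, is neither used nor reproved here. The shorter argument also gives more.

\begin{theorem}\label{thm:main}
Let $x\in[0,1]$ be polynomial time random and let $\beta>1$ be a polynomial time computable real. Then $(x\beta^n)_{n\in\NN}$ is u.d.\ modulo one.
\end{theorem}

Real algebraic numbers are polynomial time computable, by bisection applied to the minimal polynomial. So Theorem~\ref{thm:main} contains Theorem~\ref{thm:AF} and answers Question~\ref{q:rational} affirmatively.

The idea is to average the divergent series $\sum_n e^{2\pi ih\beta^nt}$, term by term, over a dyadic interval of length $2^{-k}$. The terms with $\beta^n<2^k$ are almost constant on the interval, and the others almost average to zero. In both ranges the errors form a geometric series. The average is therefore a Weyl sum plus a bounded error, and as a function of the interval it is a martingale.

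Both ingredients of the proof have classical sources. The martingale consists of the dyadic slopes of a Weierstrass function. Such martingales are a standard tool for the Zygmund class (see Makarov~\cite{Makarov}, and Anderson and Pitt~\cite{AP}), and Philipp and Stout~\cite{PS} used martingale approximation for lacunary series. Slope martingales were used for algorithmic randomness in~\cite{BMN,FN}, and also in~\cite{AF}. Our law of large numbers is proved with the strategy of Shafer and Vovk~\cite[\S3.2]{SV}. What we add is the observation that the two can be combined within polynomial time.

\subsection{Outline}

In \S\ref{sec:lln} we fix the definitions and prove the law of large numbers. In \S\ref{sec:weyl} we construct the martingale and complete the proof of Theorems~\ref{thm:AF} and~\ref{thm:main}. The argument of~\cite{AF} also determines the digit frequencies of $x$ in a Pisot base. In \S\ref{sec:pisot}, which is not needed for the two theorems, we recover this conclusion as well.

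\section{Martingales and a law of large numbers}\label{sec:lln}

We write $\{0,1\}^*$ for the set of binary words, $\emptyset$ for the empty word, $|\sigma|$ for the length of $\sigma$, and $s\uh{k}$ for the first $k$ symbols of a sequence $s\in\{0,1\}^\NN$. The closed interval $I_\sigma=[0.\sigma,\,0.\sigma+2^{-|\sigma|}]$ consists of the reals having a binary expansion that begins with $\sigma$.

A function $g\colon\{0,1\}^*\to\CC$ is \emph{polynomial time computable} if, given $\sigma$ and $p\in\NN$, one can compute an approximation of $g(\sigma)$ with rational coordinates and error at most $2^{-p}$ in time polynomial in $|\sigma|+p$. A real number is polynomial time computable if the corresponding constant function is.

\begin{definition}
A \emph{signed martingale} is a function $S\colon\{0,1\}^*\to\CC$ such that
$$
S(\sigma)=\frac{S(\sigma0)+S(\sigma1)}{2}\qquad\text{for all }\sigma.
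$$
It has \emph{bounded increments} if $|S(\sigma b)-S(\sigma)|$ is bounded over all words $\sigma$ and bits $b$. A \emph{martingale} is a signed martingale with values in $[0,\infty)$. A sequence $s$ is \emph{polynomial time random} if $\sup_kM(s\uh{k})<\infty$ for every polynomial time computable martingale $M$. A real in $[0,1]$ is polynomial time random if its binary expansion is.
\end{definition}

\begin{lemma}\label{lem:lln}
Let $S$ be a polynomial time computable signed martingale with bounded increments. If $s$ is polynomial time random then $S(s\uh{k})/k\to0$.
\end{lemma}

\begin{proof}
Taking real and imaginary parts and dividing by a positive integer, we may assume that $S$ is real and that its increments lie in $[-1,1]$. Compute in polynomial time a rational $r(\sigma)\in[-1,1]$ within $2^{-|\sigma|}$ of $S(\sigma1)-S(\sigma)$. Then $-r(\sigma)$ is within $2^{-|\sigma|}$ of $S(\sigma0)-S(\sigma)$. For a rational $\epsilon$ with $0<|\epsilon|\leq1/2$, define
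$$
M(\emptyset)=1,\qquad M(\sigma1)=(1+\epsilon r(\sigma))M(\sigma),\qquad M(\sigma0)=(1-\epsilon r(\sigma))M(\sigma).
$$
This is a positive martingale. Since $M(\sigma)$ is a product of $|\sigma|$ rationals, each computed in polynomial time, it can even be computed exactly in polynomial time.

The inequality $\ln(1+u)\geq u-u^2$, valid for $|u|\leq1/2$, gives
$$
\ln M(\sigma b)-\ln M(\sigma)\geq\epsilon\big(S(\sigma b)-S(\sigma)\big)-2^{-|\sigma|-1}-\epsilon^2.
$$
Summing along $s$, we get
$$
\ln M(s\uh{k})\geq\epsilon\big(S(s\uh{k})-S(\emptyset)\big)-1-\epsilon^2k.
$$
The left side is bounded above, so $\limsup_k\epsilon S(s\uh{k})/k\leq\epsilon^2$. Using both signs of $\epsilon$ we obtain $\limsup_k|S(s\uh{k})|/k\leq|\epsilon|$, and $|\epsilon|$ is arbitrarily small.
\end{proof}

\section{Weyl sums and polynomial time randomness}\label{sec:weyl}

We use Weyl's criterion \cite[Chapter 1, Theorems 2.1 and 6.2]{KN}: a sequence $(y_n)$ in $\RR^d$ is u.d.\ modulo one if and only if $\frac1N\sum_{n<N}e^{2\pi i\,h\cdot y_n}\to0$ for every nonzero $h\in\ZZ^d$. With $d=1$ and $\alpha=h$, it shows that Theorem~\ref{thm:main} follows from the next statement.

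\begin{theorem}\label{thm:weyl}
Let $\alpha\neq0$ and $\beta>1$ be polynomial time computable reals, and put
$$
W_N(t)=\sum_{0\leq n<N}e^{2\pi i\alpha\beta^nt}.
$$
If $x\in[0,1]$ is polynomial time random then $W_N(x)/N\to0$.
\end{theorem}

We first define the martingale and establish its properties in two lemmas. Constants may depend on $\alpha$ and $\beta$. Write $\omega_n=2\pi\alpha\beta^n$ and $a=2\pi|\alpha|$. For a word $\sigma$ of length $k$ with $I_\sigma=[u,v]$, let
\begin{equation}\label{eq:def}
A_n(\sigma)=2^k\int_u^ve^{i\omega_nt}\,dt=2^k\,\frac{e^{i\omega_nv}-e^{i\omega_nu}}{i\omega_n},
\qquad\qquad
S(\sigma)=\sum_{n\geq0}A_n(\sigma).
\end{equation}
The closed form shows that
\begin{equation}\label{eq:high}
|A_n(\sigma)|\leq\frac2a\cdot\frac{2^k}{\beta^n},
\end{equation}
so the series converges. Each $A_n$ is a signed martingale, because the mean of a function over an interval is the average of its means over the two halves. Hence $S$ is a signed martingale too.

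Let $N_k=\lceil k\log_\beta2\rceil$. Then $n<N_k$ if and only if $\beta^n<2^k$, and $0\leq N_{k+1}-N_k\leq N_1$.

\begin{lemma}\label{lem:approx}
There is a constant $C$ such that $|S(\sigma)-W_{N_k}(t)|\leq C$ whenever $|\sigma|=k$ and $t\in I_\sigma$. Moreover, $S$ has bounded increments.
\end{lemma}

\begin{proof}
The function $t\mapsto e^{i\omega_nt}$ has Lipschitz constant $a\beta^n$, so $|A_n(\sigma)-e^{i\omega_nt}|\leq a\beta^n/2^k$ for $t\in I_\sigma$. We use this bound for $n<N_k$, and \eqref{eq:high} for $n\geq N_k$:
$$
|S(\sigma)-W_{N_k}(t)|\leq a\sum_{n\colon\beta^n<2^k}\frac{\beta^n}{2^k}+\frac2a\sum_{n\colon\beta^n\geq2^k}\frac{2^k}{\beta^n}
\leq\Big(a+\frac2a\Big)\frac{\beta}{\beta-1}=:C.
$$
For the second claim take any $t\in I_{\sigma b}\subseteq I_\sigma$. Then
\[
|S(\sigma b)-S(\sigma)|\leq2C+|W_{N_{k+1}}(t)-W_{N_k}(t)|\leq2C+N_1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:poly}
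$S$ is polynomial time computable.
\end{lemma}

\begin{proof}
Let $\sigma$ of length $k$ and $p\in\NN$ be given. Put $m=c(k+p+1)$, where the integer constant $c$ is so large that, by \eqref{eq:high}, the terms with $n\geq m$ contribute at most $2^{-p-1}$ to $S(\sigma)$. It remains to evaluate the closed form in \eqref{eq:def}, for each $n<m$, with error at most $2^{-p-1}/m$. Since $2^k\leq2^m$ and $a\leq|\omega_n|\leq2^{O(m)}$, it suffices to work with $O(m)$ binary digits of $\pi$, $\alpha$ and $\beta$. Each exponential is found by reducing its argument modulo $2\pi$ and summing $O(m)$ terms of the Taylor series. All of this takes time polynomial in $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Let $s$ be the binary expansion of $x$. By Lemmas~\ref{lem:approx} and~\ref{lem:poly} we can apply Lemma~\ref{lem:lln} to $S$, and so $S(s\uh{k})=o(k)$. Given $N$, choose $k$ with $N_k\leq N<N_{k+1}$. Then $k\leq N\log_2\beta$, and $k\to\infty$ as $N\to\infty$. Since $x\in I_{s\uh{k}}$, Lemma~\ref{lem:approx} gives
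\[
|W_N(x)|\leq|W_{N_k}(x)|+N_1\leq|S(s\uh{k})|+C+N_1=o(N).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and with it that of Theorem~\ref{thm:AF}.

\section{Digit frequencies in Pisot bases}\label{sec:pisot}

Let $T(t)=\beta t-\lfloor\beta t\rfloor$ and let $\lambda$ be Lebesgue measure. The \emph{$\beta$-expansion} of $x\in[0,1)$ is the sequence of digits $x_j=\lfloor\beta T^{j-1}x\rfloor$ for $j\geq1$. R\'enyi~\cite{Renyi} proved that $T$ has an ergodic invariant probability measure $\mu_\beta$ on $[0,1)$ which is equivalent to $\lambda$. By ergodicity, it is the only absolutely continuous invariant probability measure. Parry~\cite{Parry} computed its density, and its image under the digit map is the \emph{Parry measure} $P_\beta$ used in~\cite{AF}.

The reals whose $\beta$-expansion begins with a given word form an interval. So the next theorem implies that every word occurs in the $\beta$-expansion of $x$ with the frequency prescribed by $P_\beta$, which is the form of normality reached in \cite[\S5]{AF}.

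\begin{theorem}\label{thm:digits}
Let $\beta$ be Pisot and let $x\in[0,1)$ be polynomial time random. Then for every interval $J\subseteq[0,1)$,
$$
\lim_{N\to\infty}\frac{\#\{n<N\colon T^nx\in J\}}{N}=\mu_\beta(J).
$$
\end{theorem}

The deduction from Theorem~\ref{thm:weyl} uses known ideas. The link between $\beta$-expansions and a torus goes back to Bertrand-Mathis~\cite{BM85,BM86}, and the last step is the normality criterion of Piatetski-Shapiro~\cite{Pia}. We give both in full. Let $\beta$ and $x$ be as in the theorem, and let $\nu_N=\frac1N\sum_{n<N}\delta_{T^nx}$.

\begin{lemma}\label{lem:upper}
There is a constant $c$ such that $\limsup_N\nu_N(J)\leq c\lambda(J)$ for every closed interval $J\subseteq[0,1]$.
\end{lemma}

\begin{proof}
Let $\beta=\beta_1,\dots,\beta_d$ be the conjugates of $\beta$, and let $u_l=(1,\beta_l,\dots,\beta_l^{d-1})$. For nonzero $h\in\ZZ^d$, the number $\alpha=h\cdot u_1$ is a nonzero real algebraic number. By Theorem~\ref{thm:weyl} and Weyl's criterion, the vectors $y_n=x\beta^nu_1$ are u.d.\ in $\RR^d/\ZZ^d$.

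Let $Q_n(X)=\sum_{j=1}^nx_jX^{n-j}\in\ZZ[X]$, so that $x\beta^n=T^nx+Q_n(\beta)$. The coordinates of $\sum_{l=1}^dQ_n(\beta_l)u_l$ are traces of algebraic integers, and hence are integers. Therefore
$$
y_n\equiv(T^nx)\,u_1+w_n\pmod{\ZZ^d},\qquad\text{where }w_n=-\sum_{l=2}^dQ_n(\beta_l)u_l\in\RR^d.
$$
The $w_n$ are bounded, because $|Q_n(\beta_l)|\leq\beta/(1-|\beta_l|)$ for $l\geq2$. They also lie in the complex span of $d-1$ vectors. So they belong to a compact subset $K$ of a hyperplane of $\RR^d$ (with $K=\{0\}$ if $d=1$).

The compact set $\{tu_1+w\colon t\in J,\ w\in K\}$ has volume at most $c\lambda(J)$, with $c$ independent of $J$. Its image in $\RR^d/\ZZ^d$ is thus a closed set of measure at most $c\lambda(J)$, and it contains $y_n$ whenever $T^nx\in J$. A u.d.\ sequence visits a closed set with upper frequency at most the measure of that set, which proves the lemma.
\end{proof}

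\begin{proof}[Proof of Theorem~\ref{thm:digits}]
Let $\nu$ be a weak limit point of $(\nu_N)$ on $[0,1]$. By Lemma~\ref{lem:upper}, $\nu(J)\leq c\lambda(J)$ for every relatively open interval $J$, and so $\nu\leq c\lambda$. In particular, $\nu$ gives no mass to $1$ or to the finitely many discontinuities of $T$. For continuous $g$ we may therefore pass to the limit in
$$
\Big|\int g\circ T\,d\nu_N-\int g\,d\nu_N\Big|\leq\frac{2\|g\|_\infty}{N},
$$
and we find that $\nu$ is $T$-invariant. Being absolutely continuous, $\nu$ equals $\mu_\beta$. Hence $\nu_N\to\mu_\beta$ weakly. Since $\mu_\beta$ has no atoms, $\nu_N(J)\to\mu_\beta(J)$ for every interval $J$.
\end{proof}

\end{document}
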